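\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}

\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\inv}{inv}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{A complexity dichotomy for Macdonald polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the complexity of evaluating the symmetric Macdonald polynomials $P_\lambda(x;q,t)$ at every point $(q,t)\in\C^2$ off the curves $q^at^b=1$, $a,b\ge1$, which carry their poles. Polynomially many operations suffice on the lines $q=t$ and $q=1$ and at the point $(q,t)=(-1,0)$. Everywhere else evaluation is as hard as the permanent: it is VNP-complete, and it is \#P-hard when the parameters are algebraic. Jack polynomials are likewise hard unless $\alpha=0$ or $\alpha=1$, and this includes the zonal polynomials. Unless $\mathrm{VP}=\mathrm{VNP}$, therefore, the matrix product formula for Macdonald polynomials can be replaced by a determinant, a Pfaffian or any other formula of polynomial size only in these exceptional cases. We also show, under the exponential time hypothesis, that for generic parameters the exponent in the cost of evaluation must grow almost linearly with the rank.
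\end{abstract}

\section{Introduction}

Macdonald polynomials $P_\lambda(x;q,t)$ \cite{Mac} contain most of the classical bases of symmetric functions. They specialise to Schur functions at $q=t$, to Hall--Littlewood polynomials at $q=0$ and to $q$-Whittaker polynomials at $t=0$. A limit gives the Jack polynomials, and among these the zonal polynomials of multivariate statistics. A Schur function is a determinant and can be evaluated quickly. For general parameters one has instead sums over tableaux \cite{Mac,HHL} or alcove walks \cite{RY}. Cantini, de Gier and Wheeler \cite{CGW} expressed $P_\lambda$ through traces of products of bosonic operators of rank $r=\lambda_1$, and put this forward as an efficient method of computation. Vertex models \cite{BW} and multiline queues \cite{CMW} followed, and the search for shorter formulas continues \cite{JL,CGR}. None of these formulas gives a polynomial algorithm once the rank is allowed to grow. Neither do the standard algorithms for Jack and zonal polynomials \cite{DK,KE}, which run through the partitions contained in $\lambda$.

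Much less is known about whether this cost is necessary. Individual coefficients can be hard to compute even for Schur functions \cite{Nar}, so they do not decide the question. Bl\"aser and Jindal \cite{BJ} showed that a symmetric polynomial is about as hard as its expression in elementary symmetric polynomials. Building on this, Chaugule et al.\ \cite{CKL} showed that Schur functions are as hard as the determinant, and Curticapean, Limaye and Srinivasan \cite{CLS} showed that certain monomial symmetric polynomials are as hard as the permanent. The last result concerns the line $t=1$. As far as we know, no other point of the $(q,t)$ plane, and no finite value of the Jack parameter, was known to be hard.

In this paper we settle the question for all parameters away from the poles. The easy parameters form two lines and one isolated point, and every other point is as hard as the permanent. The picture resembles the one found by Jaeger, Vertigan and Welsh \cite{JVW} for the Tutte polynomial. The precise statements are Theorems~\ref{th:main}, \ref{th:jack} and \ref{th:rank} in Section~\ref{se:statements}.

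The proof has three steps. By interpolating in the spacing between the columns of $\lambda$ we first replace $P_\lambda$ by a product of raising operators, one factor for each pair of columns. On the Schur line such a factor moves at most one box. For generic parameters it moves arbitrarily many, and we use these large transfers to couple neighbouring columns in any way we like. Finally we use the coupled columns as the edges of an arbitrary spin model. The line $t=0$ and the roots of unity need separate arguments.

\subsection{Macdonald polynomials}

We follow the notation of \cite{Mac}. Thus $\lambda'$ is the conjugate partition, $\ge$ is the dominance order, $e_j$ and $p_j$ are the elementary and power sum symmetric functions, and $(a;t)_m=\prod_{i=0}^{m-1}(1-at^i)$. We write $[n]=\{1,\dots,n\}$ and, as in \cite{CGW}, call $\lambda_1$ the \emph{rank}.

Three facts from \cite[Chapter VI, \S\S5--7]{Mac} will be used. The first is the dual Cauchy identity
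\begin{equation}\label{eq:cauchy}
\prod_{i,j}(1+x_iy_j)=\sum_\mu P_{\mu'}(x;q,t)\,P_\mu(y;t,q).
\end{equation}
The second is the branching rule, which we write for the parameters $(t,q)$ appearing in \eqref{eq:cauchy}:
\begin{equation}\label{eq:branch}
P_\mu(y_1,\dots,y_k;t,q)=\sum_\nu \psi_{\mu/\nu}\,y_k^{|\mu|-|\nu|}P_\nu(y_1,\dots,y_{k-1};t,q).
\end{equation}
The sum is over $\mu_1\ge\nu_1\ge\mu_2\ge\dots\ge\nu_{k-1}\ge\mu_k$, and with $\theta_i=\mu_i-\nu_i$,
\begin{equation}\label{eq:psi}
\psi_{\mu/\nu}=\prod_{1\le i\le j<k}
\frac{(t^{\nu_i-\nu_j}q^{j-i+1};t)_{\theta_i}}{(t^{\nu_i-\nu_j+1}q^{j-i};t)_{\theta_i}}\,
\frac{(t^{\nu_i-\mu_{j+1}+1}q^{j-i};t)_{\theta_i}}{(t^{\nu_i-\mu_{j+1}}q^{j-i+1};t)_{\theta_i}}.
\end{equation}
The third is duality. The homomorphism $\omega$ with $\omega p_j=(-1)^{j-1}\frac{1-q^j}{1-t^j}\,p_j$ satisfies
\begin{equation}\label{eq:omega}
\omega P_\lambda(x;q,t)=b_{\lambda'}(t,q)\,P_{\lambda'}(x;t,q),
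\end{equation}
where $b_{\lambda'}$ is an explicit ratio of products of factors $1-q^at^b$ with $a,b\ge0$ and $(a,b)\ne(0,0)$.

The coefficients of $P_\lambda(x;q,t)$ have a common denominator consisting of $|\lambda|$ factors $1-q^at^b$ with $a\ge0$, $b\ge1$ (see \cite{HHL}). By \eqref{eq:cauchy} and unitriangularity they also have a common denominator whose factors have $a\ge1$, $b\ge0$. Hence all $P_\lambda$ are regular at $(q,t)$ if
\begin{equation}\label{eq:adm}
q^at^b\ne1\qquad\text{for all integers } a,b\ge1 .
\end{equation}
We call such points \emph{admissible}. Condition \eqref{eq:adm} is symmetric in $q$ and $t$, and it holds whenever $|q|,|t|<1$.

The Jack polynomial $P^{(\alpha)}_\lambda$ is the limit of $P_\lambda(x;t^\alpha,t)$ as $t\to1$. We call $\alpha\in\C$ admissible if it is not a negative rational number. For admissible $\alpha\neq0$ the formulas above remain valid when each factor $1-t^aq^b$ is replaced by $a+b\alpha$. Exchanging $q$ and $t$ then means replacing $\alpha$ by $1/\alpha$.

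\subsection{Reductions}\label{se:red}

The parameters are fixed throughout, and partitions are measured by their size. We say that one problem \emph{reduces} to another if it can be solved with polynomially many additions, multiplications and calls to the second problem on instances of polynomial size. The constants used may depend on the parameters and the sizes, but not on the numbers in the input. These are the oracle reductions, or $c$-reductions, of algebraic complexity theory \cite{Bur}. We call a problem \emph{hard} if the permanent
\[
\per A=\sum_{\sigma\in S_n}\prod_{i=1}^nA_{i\sigma(i)}
\]
reduces to it. By Valiant's theorems \cite{Val1,Val2} the permanent is VNP-complete, and it is \#P-hard on matrices of zeros and ones. Recall that VP consists of the families of polynomials of polynomial degree that can be computed with polynomially many operations, and VNP of the sums of such polynomials over bit strings of polynomial length.

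Our main tool is \emph{interpolation}. Suppose that $R(\xi)=U(\xi)/W(\xi)$, where $W$ is a known polynomial independent of the input, and $U$ and $W$ have polynomially bounded degree. The coefficients of $U$ are then linear combinations of polynomially many values of $R$. If $W(0)\ne0$, they are also linear combinations of polynomially many Taylor coefficients of $R$. From either kind of data we obtain any other value, limit or leading Laurent coefficient of $R$.

Each reduction below is a composition of a bounded number of steps. A step forms explicit sums and products of polynomial length, computes with truncated power series, or solves a linear system of polynomial size. When the parameters are algebraic, the reductions therefore run in polynomial time on a Turing machine working in the number field $\Q(\vartheta)$ that the parameters generate. The calls to $P_\lambda$ can moreover be made at positive integer points. Indeed, write $x_i=h_i(\vartheta)$ with $h_i\in\Q[s]$ of bounded degree. Interpolating $P_\lambda(h_1(s),h_2(s),\dots)$ leads to rational points. Interpolating $P_\lambda(x_1+s,x_2+s,\dots)$ from large $s$ then leads to positive points, and homogeneity clears the denominators.

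\subsection{Specialisations}

The following lemma is due to Bl\"aser and Jindal \cite{BJ}. We recall the proof.

\begin{lemma}\label{le:spec}
Let $F$ be a homogeneous symmetric function of degree $N$. Computing the value of $F$ under a specialisation $e_j\mapsto v_j$ reduces to evaluating $F(x_1,\dots,x_N)$.
\end{lemma}
\begin{proof}
Put $\bar e_j=e_j(1,2,\dots,N)$. The polynomial
\[
z^N+\sum_{j=1}^N\bigl(\bar e_j+\eps(v_j-\bar e_j)\bigr)z^{N-j}
\]
has simple roots at $\eps=0$. It therefore equals $\prod_i(z+x_i(\eps))$ with power series $x_i(\eps)=i+O(\eps)$. Their coefficients are found one after another, and the only division needed is by the constant $\prod_{j\ne i}(j-i)$. Now $F(x(\eps))$ is a polynomial in $\eps$ of degree at most $N$, and its value at $\eps=1$ is the one we want. Modulo $\eps^{N+1}$ it agrees with $F(\hat x(\eps))$, where $\hat x_i$ is the truncation of $x_i$ at order $N$. The latter is a polynomial of degree at most $N^2$, which we interpolate.
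\end{proof}

By Newton's identities we may equally prescribe the values of the $p_j$. Equation \eqref{eq:omega} then gives the next lemma.

\begin{lemma}\label{le:dual}
If $(q,t)$ is admissible and neither $q$ nor $t$ is a root of unity, then evaluation at $(t,q)$ reduces to evaluation at $(q,t)$. For admissible $\alpha\ne0$, evaluation at $1/\alpha$ reduces to evaluation at $\alpha$.
\end{lemma}

\section{The dichotomy}\label{se:statements}

\begin{thm}\label{th:main}
Let $(q,t)\in\C^2$ be admissible.
\begin{enumerate}
\item If $q=t$, or $q=1$, or $(q,t)=(-1,0)$, then $P_\lambda(x_1,\dots,x_N;q,t)$ can be computed with a number of arithmetic operations polynomial in $N+|\lambda|$.
\item In every other case there is a sequence of partitions $\lambda$, of polynomially growing size, for which the family $P_\lambda(x_1,\dots,x_{|\lambda|};q,t)$ is VNP-complete under $c$-reductions. If in addition $q$ and $t$ are algebraic, then computing $P_\lambda(x;q,t)$ from $\lambda$ in unary and positive integers $x_i$ is \#P-hard.
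\end{enumerate}
\end{thm}

\begin{thm}\label{th:jack}
Let $\alpha\in\C$ be admissible. The Jack polynomials $P^{(\alpha)}_\lambda$ satisfy the conclusion of Theorem~\ref{th:main}(1) if $\alpha\in\{0,1\}$, and that of Theorem~\ref{th:main}(2) otherwise.
\end{thm}

For bounded rank the problem is easy. When $0<q,t<1$, for example, the branching rule is a matrix product whose rows and columns are indexed by partitions of rank at most $r$. For algebraic parameters it evaluates $P_\lambda$ in time $L^{O(r)}$, where $L$ is the length of the input. Our third result says that this exponent is close to optimal.

\begin{thm}\label{th:rank}
Let $(q,t)$ be admissible, with $q$ and $t$ algebraic and non-zero, $t$ not a root of unity and $q\notin t^{\Z}$. Unless the exponential time hypothesis fails, no algorithm evaluates $P_\lambda(x;q,t)$ in time $f(r)\,L^{o(r/\log r)}$, for any function $f$ of the rank $r=\lambda_1$.
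\end{thm}

\subsection{Raising operators and the easy cases}

For $t$ not a root of unity, define the power series
\begin{equation}\label{eq:phi}
\phi(z)=\sum_{m\ge0}\phi_mz^m,\qquad \phi_m=\prod_{i=0}^{m-1}\frac{q-t^i}{1-t^{i+1}}.
\end{equation}
For $|t|<1$ this is $(z;t)_\infty/(qz;t)_\infty$. By the $q$-binomial theorem we have, as formal series,
\begin{equation}\label{eq:phiprops}
\frac1{\phi(z)}=\sum_{m\ge0}\frac{(q;t)_m}{(t;t)_m}z^m,\qquad \frac{\phi(tz)}{\phi(z)}=\frac{1-qz}{1-z}.
\end{equation}
In the Jack case we put $\phi(z)=(1-z)^\alpha$. In both cases let
\begin{equation}\label{eq:Phi}
\Phi(x_1,\dots,x_r)=\prod_{1\le i<j\le r}\phi(x_i/x_j)=\sum_{d\in\Z^r}\Phi_d\,x^d .
\end{equation}

At $t=0$ we have $\phi(z)=(1-z)/(1-qz)$. The raising operator formula for Hall--Littlewood polynomials \cite[III.2]{Mac} and \eqref{eq:omega} then give
\begin{equation}\label{eq:whit}
P_{\mu'}(x;q,0)=\sum_d\Phi_d\,e_{\mu_1+d_1}\cdots e_{\mu_r+d_r}
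\end{equation}
for every $\mu$ with at most $r$ parts. Both sides are polynomials in $q$, so this holds for all $q$.

We can now prove the easy half of Theorems~\ref{th:main} and \ref{th:jack}. For $q=t$ or $\alpha=1$ we have $P_{\mu'}=\det(e_{\mu_i-i+j})$. For $q=1$ or $\alpha=0$ we have $P_{\mu'}=e_{\mu_1}e_{\mu_2}\cdots$. For $(q,t)=(-1,0)$ take $r$ even. Schur's Pfaffian identity says that $\Phi$ is the Pfaffian with entries $\phi(x_i/x_j)$, $i<j$, and so \eqref{eq:whit} becomes
\[
P_{\mu'}(x;-1,0)=\Pf\Bigl(\sum_{m\ge0}\phi_m\,e_{\mu_i+m}\,e_{\mu_j-m}\Bigr)_{1\le i<j\le r}.
\]
Determinants, Pfaffians and the $e_j$ can all be computed with polynomially many operations.

\section{Widely spaced columns}

\subsection{A rank 2 example}

For $t\ne0$ formula \eqref{eq:whit} acquires corrections, which depend on the differences between the column lengths. For two columns of lengths $a\ge b$, equations \eqref{eq:cauchy} and \eqref{eq:psi} give
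\[
P_{(a,b)'}=e_ae_b+\frac{q-1}{1-t}\cdot\frac{1-t^2\xi}{1-qt\,\xi}\;e_{a+1}e_{b-1}+\cdots,\qquad \xi=t^{a-b}.
\]
The coefficient is rational in $\xi$, and at $\xi=0$ it equals $\phi_1$. No partition has $\xi=0$, but we can reach this value by interpolation. Complete expansions of this kind are known \cite{LS,NS}. We need only a bound on their degree in $\xi$, which we derive directly.

\subsection{General rank}

For functions $y_1,\dots,y_r:\Z\to\C$ supported in $[-D,D]$, put
\begin{equation}\label{eq:bracket}
\langle y_1,\dots,y_r\rangle=\sum_{d}\Phi_d\,y_1(d_1)\cdots y_r(d_r).
\end{equation}
The idea of spacing the parts so that the $e_j$ act as independent variables was used for Schur functions in \cite{CKL}.

\begin{prop}\label{pr:bracket}
Let $(q,t)$ be admissible with $t$ not a root of unity, or let $\alpha\ne0$ be admissible. Then computing \eqref{eq:bracket} reduces to evaluating polynomials $P_\lambda$ of rank $r$ and of size polynomial in $r$ and $D$.
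\end{prop}

\begin{proof}
Let $K_{\mu\nu}$ be the coefficient of $y^\nu$ in $P_\mu(y;t,q)$. This matrix is unitriangular for the dominance order. Comparing coefficients of $y^\nu$ in \eqref{eq:cauchy} and inverting, we find
\begin{equation}\label{eq:eexp}
P_{\mu'}(x;q,t)=\sum_{\nu\ge\mu}(K^{-1})_{\nu\mu}\,e_\nu .
\end{equation}
Let $\delta=(r,r-1,\dots,1)$ and $B=rD$. We take $\mu=G\delta$ for integers $G>4B$, so that $\lambda=\mu'$ has rank $r$.

\emph{Separating the columns.} Using Lemma~\ref{le:spec}, specialise
\[
e_{G\delta_i+d}\mapsto u^{\delta_i^2}\,y_i(d)\qquad(1\le i\le r,\ |d|\le D),
\]
and send all other $e_j$ with $j\ge1$ to zero. A partition $\nu\ge G\delta$ has at most $r$ parts. If it survives in \eqref{eq:eexp}, then $\nu=G\kappa+d$ with $\kappa$ a partition and $|d_i|\le D$. Since $G>rD$, the conditions $|\nu|=|G\delta|$ and $\nu\ge G\delta$ force $|\kappa|=|\delta|$ and $\kappa\ge\delta$. The term carries the power $u^{\sum\kappa_i^2}$. By strict convexity $\sum\kappa_i^2\ge\sum\delta_i^2$, with equality only for $\kappa=\delta$. Interpolation in $u$ therefore gives
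\begin{equation}\label{eq:SG}
S_G=\sum_d (K^{-1})_{G\delta+d,\,G\delta}\;y_1(d_1)\cdots y_r(d_r).
\end{equation}

\emph{Dependence on $G$.} Let $\mathcal I$ be the set of $d\in\Z^r$ with sum zero and all partial sums in $[0,B]$. Every $d$ contributing to \eqref{eq:SG} lies in $\mathcal I$. The vectors $G\delta+d$ with $d\in\mathcal I$ are partitions, and they form an interval in the dominance order. So we may invert $K$ on this interval.

Let $d',d''\in\mathcal I$. By \eqref{eq:branch}, $K_{G\delta+d',G\delta+d''}$ is a sum over Gelfand--Tsetlin patterns. Record a pattern by the numbers $\theta_{ij}\ge0$, $i<j$, where $\theta_{ij}$ is the amount by which the $i$th part drops when $y_j$ is removed. The condition on the weight is
\begin{equation}\label{eq:flow}
\prod_{i<j}(x_i/x_j)^{\theta_{ij}}=x^{d'-d''}.
\end{equation}
It implies $\sum_j\theta_{ij}\le B$ for each $i$. The $i$th part therefore stays in $[G\delta_i-2B,\,G\delta_i+B]$, and the interlacing conditions hold automatically. Thus the sum is over all solutions of \eqref{eq:flow}, a set that does not depend on $G$.

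By \eqref{eq:psi}, the weight of a pattern is $\prod_{i<j}(q;t)_{\theta_{ij}}/(t;t)_{\theta_{ij}}$ multiplied by at most $2r\sum\theta_{ij}$ ratios of the form
\begin{equation}\label{eq:ratios}
\frac{1-t^{cG+a}q^{b}}{1-t^{cG+a'}q^{b'}},\qquad |a|,|a'|\le4B,\quad 0\le b,b'\le r,\quad 1\le c\le r .
\end{equation}
Expand $K^{-1}=\sum_m(1-K)^m$. In each term of $(K^{-1})_{G\delta+d,G\delta}$, the total of all the $\theta_{ij}$ involved is at most the sum of the partial sums of $d$, and so at most $rB$. Each term thus contains at most $2r^2B$ ratios \eqref{eq:ratios}.

Suppose that $t\ne0$. Then $S_G=S(t^G)$ for a rational function $S(\xi)$ with denominator
\[
\prod_{|a|\le4B}\ \prod_{b=0}^r\ \prod_{c=1}^r\,(1-t^aq^b\xi^c)^{2r^2B}
\]
and with a numerator of polynomial degree. The points $t^G$ are distinct. The denominator does not vanish at them, because $cG+a\ge1$, the point $(q,t)$ is admissible and $t$ is not a root of unity. Interpolation gives $S(0)$.

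At $\xi=0$ every ratio \eqref{eq:ratios} equals $1$. By \eqref{eq:phiprops} and \eqref{eq:flow}, the entry $K_{G\delta+d',G\delta+d''}$ becomes the coefficient of $x^{d'-d''}$ in $1/\Phi$. The inverse matrix then has entries $\Phi_{d'-d''}$, and $S(0)=\langle y_1,\dots,y_r\rangle$.

If $t=0$ the ratios already equal $1$, and no interpolation in $G$ is needed. In the Jack case they become $(c+(a+b\alpha)\xi)/(c+(a'+b'\alpha)\xi)$ with $\xi=1/G$, and the same argument applies.
\end{proof}

\section{Coupling neighbouring columns}

The bracket \eqref{eq:bracket} applies a separate functional to each variable of $\Phi$. We now show that, for generic parameters, it can simulate arbitrary functionals on pairs of variables. This is the step that fails on the Schur line.

Let $r=2k$, and group the variables into the pairs $(x_{2b-1},x_{2b})$, $b\in[k]$. Put $\beta(\ell)=\lceil\ell/2\rceil$, and write $\ell\prec m$ if $\beta(\ell)<\beta(m)$. Define
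\begin{equation}\label{eq:Psi}
\Psi(x)=\prod_{\ell\prec m}\phi\bigl(\eps^{\beta(m)-\beta(\ell)}x_\ell/x_m\bigr).
\end{equation}
This is a power series in $\eps$ whose coefficients are Laurent polynomials in $x$. There is no factor joining the two members of a pair.

\begin{prop}\label{pr:pairs}
Suppose that $t\ne0$ is not a root of unity and $q\notin t^\Z$, or that $\alpha\notin\Z$. Let
\[
Y_b:\C[x_{2b-1}^{\pm1},x_{2b}^{\pm1}]\to\C[[\eps]],\qquad b\in[k],
\]
be linear maps, given modulo $\eps^{E+1}$ on the monomials with exponents in $[-2E,2E]$. Then computing $(Y_1\otimes\dots\otimes Y_k)\Psi$ modulo $\eps^{E+1}$ reduces to computing brackets \eqref{eq:bracket} with $r=2k$ and $D=O(E^2)$.
\end{prop}

We first need a non-degeneracy property of the coefficients of $\phi$. Put $m_j=(2E+1)j+E$ for $0\le j\le2E$.

\begin{lemma}\label{le:hankel}
Under the hypotheses of Proposition~\ref{pr:pairs}, the square matrix $(\phi_{m_j+e})$, with $0\le j\le2E$ and $-E\le e\le E$, is invertible.
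\end{lemma}
\begin{proof}
For $0\le e\le2E$, equation \eqref{eq:phi} gives
\[
\phi_{m+e}=\frac{\phi_m\,\pi_e(t^m)}{(t^{m+1};t)_{2E}},\qquad
\pi_e(s)=\prod_{i=0}^{e-1}(q-t^is)\prod_{i=e}^{2E-1}(1-t^{i+1}s),
\]
and $\phi_m\ne0$. For $1\le j\le2E$ we have $\pi_e(t^{-j})\ne0$ exactly when $e\ge j$. Also $\pi_0\neq0$. The $2E+1$ polynomials $\pi_e$ are therefore linearly independent, and they form a basis of the polynomials of degree at most $2E$. Hence their values at the $2E+1$ distinct points $t^{m_j-E}$ form an invertible matrix. In the Jack case use $\pi_e(s)=\prod_{i<e}(s+i-\alpha)\prod_{e\le i<2E}(s+i+1)$, with $s=m$ in place of $t^m$ and the test points $s=-j$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:pairs}]
Truncate the values of $Y_b$ to polynomials of degree $E$ in $\eps$. By Lemma~\ref{le:hankel}, for each $b$ and each $s\in[-E,E]$ we can solve
\begin{equation}\label{eq:solve}
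\sum_{j=0}^{2E}\phi_{m_j+e}\;g_b(j,s)=Y_b\bigl(x_{2b-1}^{s-e}x_{2b}^{e}\bigr)\qquad(-E\le e\le E)
\end{equation}
for the polynomials $g_b(j,s)\in\C[\eps]$. The intervals $m_j+[-E,E]$ are disjoint, so we may define
\[
y_{2b-1}(m_j+s)=g_b(j,s),\qquad y_{2b}(-m_j)=1,
\]
with all other values zero. Consider the bracket of the functions $d\mapsto\eps^{-\beta(\ell)d}y_\ell(d)$. It is a Laurent polynomial in $\eps$ with polynomially bounded exponents, and we find it by interpolation. Rescaling $x_\ell$ by $\eps^{-\beta(\ell)}$ turns $\Phi$ into
\begin{equation}\label{eq:split}
\Psi(x)\prod_{b=1}^k\phi(x_{2b-1}/x_{2b}).
\end{equation}
So this bracket is the image of \eqref{eq:split} under the map $x^d\mapsto\prod_\ell y_\ell(d_\ell)$.

Let $x^f$ be a monomial that occurs in $\Psi$ at order at most $E$ in $\eps$. It is a product of at most $E$ ratios $x_\ell/x_m$. Hence for each $b$ the numbers $e=f_{2b}$ and $s=f_{2b-1}+f_{2b}$ lie in $[-E,E]$. The term of degree $h$ in $\phi(x_{2b-1}/x_{2b})$ changes the two exponents to $f_{2b-1}+h$ and $e-h$. The function $y_{2b}$ selects $h=m_j+e\ge0$ for some $j$, and the first exponent is then $m_j+s$. The pair $b$ therefore contributes the left hand side of \eqref{eq:solve}, which is $Y_b(x_{2b-1}^{f_{2b-1}}x_{2b}^{f_{2b}})$. Thus the bracket agrees with $(Y_1\otimes\dots\otimes Y_k)\Psi$ modulo $\eps^{E+1}$.
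\end{proof}

\section{Hard partition functions}

We will apply Proposition~\ref{pr:pairs} to functionals concentrated near a fixed point $c=(c_1,\dots,c_{2k})$. They will be chosen so that
\begin{equation}\label{eq:Z}
Z(\eps)=\frac{(Y_1\otimes\dots\otimes Y_k)\Psi}{\Psi(c)}
\end{equation}
is a rational function of $\eps$ of polynomial degree, with a known denominator. The series $\Psi(c)$ is an explicit product with constant term $1$. Polynomially many Taylor coefficients of $Z$ are therefore available, and they determine $Z$. This allows us to pass to $\eps=1$ without any question of convergence. Throughout this section
\[
z_{\ell m}=\eps^{\beta(m)-\beta(\ell)}c_\ell/c_m\qquad(\ell\prec m).
\]

\subsection{Spin models from Macdonald polynomials}

Let $H$ be a graph on the vertex set $[V]$ with $k$ edges and with no loops or isolated vertices. Let edge $b$ join the vertices $v_{2b-1}$ and $v_{2b}$. Given weights $F_b:[n]^2\to\C$, the partition function of the spin model on $H$ is
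\begin{equation}\label{eq:spin}
Z_H=\sum_{a:[V]\to[n]}\ \prod_{b=1}^kF_b\bigl(a(v_{2b-1}),a(v_{2b})\bigr).
\end{equation}
The permanent is a special case. Take the complete graph on $[n]$, let each $F_b$ be the indicator that its two spins differ, and absorb the factor $A_{i,a(i)}$ into one of the edges at $i$.

\begin{prop}\label{pr:spin}
Let $(q,t)$ be admissible, with $q,t\ne0$, $t$ not a root of unity and $q\notin t^\Z$. Then computing \eqref{eq:spin} reduces to evaluating polynomials $P_\lambda$ of rank $2k$ and of size polynomial in $n$ and $k$.
\end{prop}

\begin{proof}
By \eqref{eq:phiprops} the ratio $\rho_h(z)=\phi(t^hz)/\phi(z)$ is rational for every integer $h$. For $h\ge0$,
\begin{equation}\label{eq:rho}
\rho_h(z)=\prod_{i=0}^{h-1}\frac{1-qt^iz}{1-t^iz},\qquad
\rho_{-h}(z)=\prod_{i=1}^{h}\frac{1-t^{-i}z}{1-qt^{-i}z}.
\end{equation}
In particular
\begin{equation}\label{eq:rhovalues}
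\rho_0=1,\qquad \rho_h(0)=1,\qquad \rho_h(\infty)=q^h,\qquad \rho_h(t)=0\ \text{ if }h<0 .
\end{equation}

Regard $\ell\in[2k]$ as a half-edge at the vertex $v_\ell$. Let $h_\ell$ be the number of later half-edges at the same vertex, and put $c_\ell=C^{v_\ell}t^{h_\ell}$ with an auxiliary parameter $C$. Let $\eta_\ell$ be $1$ if $\ell$ is the first half-edge at its vertex, $-1$ if it is the last, and $0$ if it is both or neither. Put
\[
\gamma_\ell=\#\{m\succ\ell: v_m<v_\ell\}-\#\{m\prec\ell:v_m>v_\ell\},\qquad w_\ell=q^{-\gamma_\ell}u^{\eta_\ell},
\]
with a second auxiliary parameter $u$. We choose the functionals
\[
Y_b(f)=\sum_{a,a'\in[n]}F_b(a,a')\,w_{2b-1}^{a}w_{2b}^{a'}\;f\bigl(t^ac_{2b-1},\,t^{a'}c_{2b}\bigr).
\]
Then \eqref{eq:Z} becomes
\begin{equation}\label{eq:Zspin}
Z(\eps)=\sum_{a\in[n]^{2k}}\ \prod_bF_b(a_{2b-1},a_{2b})\prod_\ell w_\ell^{a_\ell}\prod_{\ell\prec m}\rho_{a_\ell-a_m}(z_{\ell m}).
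\end{equation}
This is a rational function of $\eps$ with denominator
\[
\prod_{\ell\prec m}(z_{\ell m};t)_n\,(qt^{-n}z_{\ell m};t)_n
\]
and with a numerator of degree at most $4nk^3$. Propositions~\ref{pr:bracket} and \ref{pr:pairs} therefore give us $Z(\eps)$ for any non-zero values of $C$ and $u$.

Now put $\eps=1$. If $v_\ell=v_m$ then $z_{\ell m}$ is a positive power of $t$. The corresponding factors of the denominator are non-zero, since $t$ is not a root of unity and $q\notin t^\Z$. The remaining factors are non-zero for all but polynomially many values of $C$, which we avoid.

If $\ell\prec m$ are consecutive half-edges at one vertex, then $z_{\ell m}=t$. By \eqref{eq:rhovalues}, only terms with $a_\ell\ge a_m$ survive. The exponent of $u$ in a surviving term is the sum, over all vertices, of the first spin at the vertex minus the last. It is non-negative, and it vanishes exactly when the spins at each vertex are all equal. So $Z(1)$ is a polynomial in $u$, and we extract its constant term. In that term the factors $\rho$ joining half-edges at the same vertex are $\rho_0=1$.

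What remains is a rational function of $C$ of polynomial degree with a known denominator, and we take its limit as $C\to\infty$. By \eqref{eq:rhovalues}, a factor with $v_\ell<v_m$ tends to $1$, and a factor with $v_\ell>v_m$ tends to $q^{a_\ell-a_m}$. The product of these limits is $\prod_\ell q^{\gamma_\ell a_\ell}$, which cancels the powers of $q$ in the $w_\ell$. The limit is $Z_H$.
\end{proof}

\subsection{The permanent from Jack polynomials}

For Jack polynomials the shifts by $t$ are replaced by derivatives.

\begin{prop}\label{pr:jack}
If $\alpha$ is admissible and not an integer, then evaluating $P^{(\alpha)}_\lambda$ is hard.
\end{prop}

\begin{proof}
Let $\partial_\ell=x_\ell\,\partial/\partial x_\ell$ and $M_\ell=(\partial_\ell\log\Psi)(c)\in\C[[\eps]]$. Define two functionals on Laurent polynomials in $x_\ell$ by
\[
\ev_\ell(f)=f(c_\ell),\qquad J_\ell(f)=(\partial_\ell f)(c_\ell)-M_\ell f(c_\ell).
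\]
The series $\log\Psi$ is a sum of functions of two variables. Its mixed derivatives in three or more distinct variables therefore vanish, while for $\ell\prec m$
\[
(\partial_\ell\partial_m\log\Psi)(c)=\frac{\alpha\,z_{\ell m}}{(1-z_{\ell m})^2}=:\Gamma_{\ell m}.
\]
Put $\Gamma_{\ell m}=0$ when $\ell$ and $m$ belong to the same pair. Apply $J_\ell$ to $\Psi$ for $\ell$ in a set $T$, and $\ev_\ell$ for all other $\ell$. The constants $M_\ell$ cancel the first derivatives of $\log\Psi$, so the chain rule gives
\begin{equation}\label{eq:wick}
\Psi(c)\sum_{\pi}\ \prod_{\{\ell<m\}\in\pi}\Gamma_{\ell m},
\end{equation}
where $\pi$ runs over the perfect matchings of $T$.

Take $k=n+n^2$ pairs. For $b\in[n]$ let $(c_{2b-1},c_{2b})=(b,n+b)$ and $Y_b=J_{2b-1}\otimes J_{2b}$. We call these variables anchors. For $b=ni+j$ with $i,j\in[n]$, let $(c_{2b-1},c_{2b})=(i,n+j)$ and
\[
Y_b=\ev_{2b-1}\otimes\ev_{2b}+u\,\alpha^{-2}(b-i)^2(b-j)^2A_{ij}\;J_{2b-1}\otimes J_{2b}.
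\]
By \eqref{eq:wick}, $Z(\eps)$ is rational of polynomial degree, with denominator $\prod_{\ell\prec m}(1-z_{\ell m})^2$. We obtain it from Propositions~\ref{pr:bracket} and \ref{pr:pairs}, and we extract the coefficient of $u^n$. This coefficient is a sum over subsets $S\subseteq[n]^2$ of size $n$, and over the perfect matchings of a set $T$ consisting of the $2n$ anchors and the $2n$ variables belonging to $S$.

As $\eps\to1$, the factor $\Gamma_{\ell m}$ stays finite if $c_\ell\ne c_m$. If $c_\ell=c_m$ then
\[
\Gamma_{\ell m}\sim\frac{\alpha}{(\beta(m)-\beta(\ell))^2(1-\eps)^2}.
\]
So the coefficient of $(1-\eps)^{-4n}$ comes from the matchings that join only variables with equal values of $c$. Each of the values $1,\dots,2n$ belongs to exactly one anchor. It must then belong to an odd number of the $2n$ other variables in $T$, and hence to exactly one. This means that $S$ is the graph of a permutation, and the matching is then unique. An element $(i,j)\in S$ is joined to the anchors in the pairs $i$ and $j$, and it contributes exactly $A_{ij}$. The coefficient is $\per A$.
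\end{proof}

\section{Degenerate parameters}

\subsection{The line $t=0$}

On this line $\phi$ is rational, and Lemma~\ref{le:hankel} fails. But rationality lets us evaluate $\Phi$ at unrelated points, which leads to the deformed permanent
\[
\per_\tau A=\sum_{\sigma\in S_n}\tau^{\inv(\sigma)}\prod_{i=1}^nA_{i\sigma(i)},
\]
where $\inv(\sigma)$ is the number of inversions. The following lemma is proved in the Appendix.

\begin{lemma}\label{le:tau}
If $\tau\notin\{0,-1\}$, then $\per_\tau$ is hard.
\end{lemma}

\begin{prop}\label{pr:whit}
If $q\notin\{0,1,-1\}$, then evaluating $P_\lambda(x;q,0)$ is hard.
\end{prop}

\begin{proof}
Take $r=n$ and $y_i(d)=\eps^{-id}\sum_jA_{ij}C^{jd}$ for $|d|\le E$. After $x_i$ is rescaled by $\eps^{-i}$, the monomials of $\Phi$ of order at most $E$ in $\eps$ have all their exponents in $[-E,E]$. Modulo $\eps^{E+1}$, the bracket \eqref{eq:bracket} is therefore equal to
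\[
Z(\eps)=\sum_{j_1,\dots,j_n\in[n]}\ \prod_iA_{ij_i}\prod_{i<l}\phi\bigl(\eps^{l-i}C^{j_i-j_l}\bigr),\qquad \phi(z)=\frac{1-z}{1-qz}.
\]
This is a rational function of polynomial degree with denominator $\prod_{i<l}\prod_{|h|<n}(1-q\eps^{l-i}C^h)$. We recover it from Proposition~\ref{pr:bracket} and put $\eps=1$, avoiding the polynomially many $C$ at which the denominator vanishes. Since $\phi(1)=0$, only permutations survive. Since $\phi(0)=1$ and $\phi(\infty)=1/q$, the limit $C\to\infty$ is $\per_{1/q}A$. Now apply Lemma~\ref{le:tau}.
\end{proof}

\subsection{Roots of unity}

When $t$ is a root of unity, a specialisation of $P_\lambda$ is a monomial symmetric function $m_\nu$. Identities of this type go back to \cite{LLT,DM}, and the last paragraph of the proof below follows the method of \cite{CLS}.

\begin{prop}\label{pr:root}
If $(q,t)$ is admissible and $t$ is a root of unity, then evaluating $P_\lambda(x;q,t)$ is hard.
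\end{prop}

\begin{proof}
Let $t$ have order $h\ge1$. By admissibility $q$ is not a root of unity. We claim that for every partition $\kappa$,
\begin{equation}\label{eq:frob}
P_{h\kappa}(y_1,y_2,\dots;t,q)=e_{\kappa'}(y_1^h,y_2^h,\dots).
\end{equation}
The factors of \eqref{eq:psi} that do not contain $q$ combine into the Gaussian binomial coefficients $\binom{\mu_i-\mu_{i+1}}{\theta_i}_t$. All other factors are finite and non-zero. Let $\mu=h\kappa$. At our value of $t$, the $i$th Gaussian coefficient vanishes unless $h$ divides $\theta_i$, and it then equals $\binom{\kappa_i-\kappa_{i+1}}{\theta_i/h}$. In that case $(t^aq^b;t)_{\theta_i}=(1-q^{bh})^{\theta_i/h}$ for all $a$, so the other factors cancel. The products $\prod_i\binom{\kappa_i-\kappa_{i+1}}{\theta_i/h}$ are the branching coefficients of $e_{\kappa'}=\prod_ie_i^{\kappa_i-\kappa_{i+1}}$. This proves \eqref{eq:frob} by induction on the number of variables.

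Let $\Theta$ be the homomorphism that sends $e_{hj}$ to $e_j$, and sends $e_j$ to $0$ when $h\nmid j$. Applied to the $x$ variables, it turns the left hand side of \eqref{eq:cauchy} into
\[
\prod_{i,j}(1+x_iy_j^h)=\sum_\kappa m_{\kappa'}(x)\,e_{\kappa'}(y_1^h,y_2^h,\dots).
\]
Comparing with \eqref{eq:frob} we get $\Theta P_{(h\kappa)'}(x;q,t)=m_{\kappa'}(x)$. By Lemma~\ref{le:spec}, we can thus compute any specialisation of any $m_\nu$.

If the parts of $\nu$ are distinct, M\"obius inversion gives
\[
m_\nu=\sum_\pi\ \prod_{I\in\pi}(-1)^{|I|-1}(|I|-1)!\;p_{\nu(I)},
\]
where $\pi$ runs over the set partitions of the parts and $\nu(I)$ is the sum of the parts in $I$. Put $R=n^2+n+1$, and let the parts be $4R+i$ and $6R+nj$ for $i,j\in[n]$. A subset has sum strictly between $10R$ and $11R$ only if it consists of one part of each kind, and the sum $10R+i+nj$ then determines $(i,j)$. Specialise $p_{10R+i+nj}\mapsto-A_{ij}$ and all other power sums to zero. Then $m_\nu$ becomes $\per A$.
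\end{proof}

\section{Proof of the dichotomy}

\begin{proof}[Proof of Theorems~\ref{th:main} and \ref{th:jack}]
The easy cases were treated in Section~\ref{se:statements}. Let $(q,t)$ be any other admissible point. If $t$ is a root of unity, Proposition~\ref{pr:root} applies. If $t=0$, then $q\notin\{0,\pm1\}$ and Proposition~\ref{pr:whit} applies. For all other $t$ there are three possibilities.
\begin{itemize}
\item If $q\ne0$ and $q\notin t^\Z$, we use Proposition~\ref{pr:spin}.
\item If $q=0$, Lemma~\ref{le:dual} takes us to the point $(t,0)$, where Proposition~\ref{pr:whit} applies.
\item If $q=t^m$, then $m\ge2$, because $m<0$ is not admissible and $m=0,1$ are easy cases. Lemma~\ref{le:dual} takes us to $(t,t^m)$. Since $t$ is not an integer power of $t^m$, Proposition~\ref{pr:spin} applies there.
\end{itemize}
For Jack polynomials, Proposition~\ref{pr:jack} covers $\alpha\notin\Z$, and Lemma~\ref{le:dual} takes an integer $\alpha\ge2$ to the non-integer $1/\alpha$. So evaluation is hard in every case. The statements on \#P-hardness follow from Section~\ref{se:red}.

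The reduction for the $n\times n$ permanent calls polynomially many partitions, each of polynomial size. Listing them for $n=1,2,\dots$ gives the sequence required in Theorem~\ref{th:main}(2). It remains to check that this family lies in VNP. By \eqref{eq:branch}, $P_\lambda$ is a sum over Gelfand--Tsetlin patterns. These can be encoded by bit strings of polynomial length and recognised in polynomial time. Each summand is a product of polynomially many variables and constants $(1-q^at^b)^{\pm1}$, read from a table of polynomial size, and so it can be computed from the bits with polynomially many operations. This proves membership when none of the factors vanishes, and the same argument covers the Jack case. At any other admissible point we restrict $P_\lambda$ to a generic line through that point. Interpolation along the line expresses it as a linear combination of polynomially many such sums.
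\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rank}]
Marx \cite{Marx} proved the following. Unless the exponential time hypothesis fails, no algorithm decides whether $Z_H\ne0$, for graphs with $k$ edges and weights $F_b$ with values in $\{0,1\}$, in time $f(k)\,n^{o(k/\log k)}$. By Proposition~\ref{pr:spin} we can compute $Z_H$ from evaluations of rank $2k$. Their number, their input lengths and the remaining work are bounded by a polynomial in $n$ and $k$ of fixed degree. An algorithm as in the theorem would therefore contradict Marx's result.
\end{proof}

\begin{cor}
Evaluation at positive integer points is \#P-hard for each of the following families.
\begin{enumerate}
\item The real and the quaternionic zonal polynomials.
\item The Hall--Littlewood polynomials at any algebraic $t\ne0$. For $t=1/p$ these are, up to normalisation, the spherical functions of $GL_N(\Q_p)$.
\item The modified Macdonald polynomials $\widetilde H_\lambda(x;q,1/t)$, for algebraic $q\ne t$ with $0<|q|,|t|<1$.
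\item The Koornwinder polynomials, for $q,t$ as in (3) and any algebraic values of the other four parameters at which they are all defined.
\end{enumerate}
\end{cor}
\begin{proof}
The first two items are the cases $\alpha=2$, $\alpha=1/2$ and $q=0$. The substitution $p_j\mapsto(1-t^j)p_j$ turns $\widetilde H_\lambda(x;q,1/t)$ into an explicit non-zero multiple of $P_\lambda(x;q,t)$, so the third follows from Lemma~\ref{le:spec}. For the fourth, the component of top degree of a Koornwinder polynomial is $P_\lambda(x;q,t)$ \cite{vD}, and it can be extracted by interpolating in a common scale of the variables.
\end{proof}

\section{Conclusion}

We have classified the admissible parameters at which Macdonald and Jack polynomials can be evaluated efficiently. The easy cases are exactly those in which the raising operators assemble into a product, a determinant or a Pfaffian. The line $q=1$, on which \cite{CGW} identifies the normalisation of the multi-species exclusion process, is one of them. At every other point a formula of polynomial size would give one for the permanent. For generic parameters Theorem~\ref{th:rank} shows, under the exponential time hypothesis, that the growth of matrix product formulas with the rank cannot be removed by a better construction.

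Our results concern exact evaluation. They leave open whether $P_\lambda(x;q,t)$ can be approximated to a given relative error in polynomial time when $x_i>0$ and $0\le q,t<1$, as the permanent of a non-negative matrix can \cite{JSV}. We have also not treated the curves $q^at^b=1$, where some $P_\lambda$ may fail to exist, nor proved an analogue of Theorem~\ref{th:rank} for Jack polynomials.

\appendix

\section{The deformed permanent}

We prove Lemma~\ref{le:tau}. Hardness results for $\per_\tau$ at certain roots of unity were obtained by Hung and Kuo \cite{HK}. Our argument is modelled on the observation that free-fermionic gates become universal once a swap is added \cite{JM}.

For a $w\times w$ matrix $B$, let $\Lambda(B)$ be the matrix indexed by subsets of $[w]$ whose entries are $\per_\tau B_{I,J}$ for $|I|=|J|$, and zero otherwise. We think of a subset as the set of occupied sites in a chain of length $w$. The first step is to show that an entry of a product of such matrices is a single deformed permanent.

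Given $B_1,\dots,B_s$ and subsets $I,J$ of size $p$, form a matrix $\mathcal B$ as follows. Its rows are the pairs $(0,i)$ with $i\in I$ and $(l,i)$ with $0<l<s$, $i\in[w]$. Its columns are the pairs $(l,j)$ with $0<l<s$, $j\in[w]$ and $(s,j)$ with $j\in J$. Both are ordered lexicographically. The entry in row $(l-1,i)$ and column $(l,j)$ is $(B_l)_{ij}$. The entry in row $(l,i)$ and column $(l,i)$ is $1$, and we call it a loop. All other entries vanish.

A term of $\per_\tau\mathcal B$ is given by subsets $I=I_0,I_1,\dots,I_s=J$ of size $p$ and bijections $I_{l-1}\to I_l$, with loops at all $(l,j)$ such that $0<l<s$ and $j\notin I_l$. Apart from the inversions of these bijections, every inversion involves a loop. For $i\in I_l$, the loop at $(l,j)$ forms an inversion with the entry in row $(l,i)$ if $i<j$, and with the entry in column $(l,i)$ if $i>j$. It forms no others. Each inner layer therefore adds $p(w-p)$ inversions, and
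\begin{equation}\label{eq:layers}
\per_\tau\mathcal B=\tau^{(s-1)p(w-p)}\,\bigl(\Lambda(B_1)\cdots\Lambda(B_s)\bigr)_{I,J}.
\end{equation}

Suppose that $B$ differs from the identity only in a block $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ on two adjacent sites. Then $\Lambda(B)$ acts only on those sites. It acts as $1$ if both are empty, as the block if one is occupied, and as $ad+\tau bc$ if both are occupied. The three blocks
\[
\begin{pmatrix}1&1\\c&1+c\end{pmatrix},\qquad
\begin{pmatrix}1&-1\\0&1\end{pmatrix},\qquad
\begin{pmatrix}1&0\\-c&1\end{pmatrix}
\]
have product $1$. The product of the corresponding operators multiplies the doubly occupied state by $1+(1+\tau)c$ and fixes the other states. Since $\tau\notin\{0,-1\}$, we can choose $c$ so that this factor is $1/\tau$. Composing with the operator of the block $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, we obtain the plain exchange of the two sites. Using such exchanges we can apply a block to any two sites.

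Now take $w=2n$. For each $i,j\in[n]$ apply the block $\left(\begin{smallmatrix}1&A_{ij}\\0&1\end{smallmatrix}\right)$ to the sites $i$ and $n+j$. This operator either does nothing, or moves a particle from $i$ to the empty site $n+j$ with weight $A_{ij}$. The entry of the resulting product between $I=[n]$ and $J=\{n+1,\dots,2n\}$ is $\per A$. The product has $O(n^3)$ factors, so \eqref{eq:layers} is the required reduction. \qed

\end{document}
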